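# Partially dissipative hyperbolic systems with non-autonomous coefficients: a proof without frequency threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crin-Barat, Shou and Zhu recently proved global well-posedness, in critical Besov spaces, for partially dissipative hyperbolic systems with a time-dependent relaxation coefficient. We give a short proof of their theorem, with all of its estimates. It rests on one Lyapunov inequality, valid for every dyadic block at every time, which comes from the basic energy identity for the solution and its time derivative. The proof needs no moving frequency threshold, no hypocoercive corrector and no passage to entropy variables, and it treats constant, over- and under-damping together. Their theorems on decay and on the diffusion profile follow from the same inequality.

## 1. Introduction

### 1.1. Presentation of the system

Consider the balance laws
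$$\partial_tV+\sum_{k=1}^d\partial_kF^k(V)=\frac{G(V)}{b(t)},\qquad t\ge0,\quad x\in\mathbb R^d,\quad d\ge1, \tag{1.1}$$
where $V$ takes values in $\mathbb R^n$, the maps $F^k$ and $G$ are smooth, and $b>0$. The source damps only some components of $V$. We look for global solutions near a constant state $\bar V$ with $G(\bar V)=0$. The model case is the compressible Euler system with friction coefficient $1/b(t)$.

### 1.2. Aims of the paper

The main theorem of Crin-Barat, Shou and Zhu [6, Theorem 1] provides such solutions when $b$ is monotone and grows slowly enough. Their proof splits the frequencies at $|\xi|\simeq1/b(t)$. Below this threshold, it decouples the system by means of a damped mode. Above it, it passes to entropy variables and adds the corrector of Beauchard and Zuazua. Since the threshold moves, the two estimates must be patched at a time that depends on the dyadic block, in an order that depends on the sign of $b'$.

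Our aim is to replace this construction by the single inequality (5.10). Apart from the normal form in which the theorem is stated, we use only the classical local theory and the standard product, composition and commutator estimates.

### 1.3. Literature on constant damping coefficients

For constant $b$, global existence under the entropy and Shizuta–Kawashima conditions [11] was proved by Yong [14] and by Kawashima and Yong [8]. Xu and Kawashima [13] reached critical regularity. Beauchard and Zuazua [2] built explicit Lyapunov functionals from the Kalman rank condition.

The functional framework used here is due to Crin-Barat and Danchin [3, 4]. From them we also take the block energy weighted by the symmetrizer, the parabolic equation for the conserved part, and the role of the damped mode, which is a time derivative. Estimating time derivatives and then reading the missing dissipation off the equations is a classical device, used by Sideris, Thomases and Wang [12] for the damped Euler system.

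### 1.4. Literature on time-dependent damping coefficients

The moving threshold was introduced by Crin-Barat, Pan, Shou and Zhu [5] for the Euler system and extended to (1.1) in [6], where further references can be found. We borrow from these two papers the observation that $2^jb'$ has a small integral over the times at which $2^jb$ is small. Our decay argument combines the propagation of a low-regularity norm, as in Guo and Wang [7] and in [3, 6], with Schonbek's Fourier splitting [10].

### 1.5. Outline of the paper

Section 2 states the results and Section 3 lists the tools. Section 4 contains the energy inequality. The global existence theorem is proved in Section 5. Section 6, which is not needed for that proof, deals with the large-time behavior.

## 2. Main results

### 2.1. Reformulation of the system and Shizuta–Kawashima condition

We assume that (1.1) has a dissipative entropy $\eta$ in the sense of [8]. In particular, $D^2\eta$ is positive definite and the matrices $D^2\eta\,DF^k$ are symmetric. The normal form of [6, Appendix A] results from a substitution $V=\bar V+PZ$, where the constant matrix $P$ satisfies $P^\top D^2\eta(\bar V)P=\mathrm{Id}$. With $Z=(Z_1,Z_2)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, it reads
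$$\partial_tZ+\sum_kA^k\partial_kZ+\frac{BZ}{b}=\frac{\mathbf Q(Z)}{b}+\sum_k\partial_k\mathbf N^k(Z),\qquad Z(0)=Z_0. \tag{2.1}$$
The matrices $A^k$ are constant and symmetric, with blocks $A^k_{p,q}$. Moreover $B=\mathrm{diag}(0,L_2)$, where $L_2$ is symmetric and $L_2\ge\kappa\,\mathrm{Id}$ for some $\kappa>0$. The smooth maps $\mathbf Q=(0,Q)$ and $\mathbf N^k=(N_1^k,N_2^k)$ vanish at $0$ together with their first derivatives.

As in [6], we assume that, for $Z_1$ near $0$,
$$A^k_{1,1}=0,\qquad Q(Z_1,0)=0,\qquad N^k_1(Z_1,0)=0. \tag{2.2}$$
We also assume the **(SK) condition**: for every $\omega\in\mathbb S^{d-1}$, no eigenvector of $\sum_k\omega_kA^k$ lies in $\ker B$.

These assumptions have two immediate consequences. First, set $\mathcal A^k=A^k-D\mathbf N^k$ and $S(Z)=P^\top D^2\eta(\bar V+PZ)P$. Then
$$\partial_tZ+\sum_k\mathcal A^k(Z)\partial_kZ+\frac{BZ}b=\frac{\mathbf Q(Z)}b. \tag{2.3}$$
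Since $\mathcal A^k=P^{-1}DF^kP$, the matrices $S$ and $S\mathcal A^k$ are symmetric, and $S(0)=\mathrm{Id}$. This is all we use of the entropy.

Second, if $\sum_k\omega_kA^k_{2,1}\phi=0$, then $(\phi,0)$ is annihilated by both $B$ and $\sum_k\omega_kA^k$, so $\phi=0$ by (SK). By compactness of the sphere, the operator $\Gamma=\sum_kA^k_{2,1}\partial_k$ is elliptic:
$$\|\Gamma f\|_{L^2}\ge c\|\nabla f\|_{L^2}. \tag{2.4}$$
Its adjoint is $\Gamma^*=-\sum_kA^k_{1,2}\partial_k$.

### 2.2. Statements

Throughout, $s=d/2$. Fix any $k_0\in\mathbb Z$. The superscripts $\ell$ and $h$ restrict a Besov norm, at each time $\tau$, to the blocks with $2^jb(\tau)\le2^{-k_0}$ and $2^jb(\tau)>2^{-k_0}$ respectively. They serve only to state the result. The damped mode of [6] is $W=-bL_2^{-1}\partial_tZ_2$, and the energy norm is
$$\begin{aligned}\|Z\|_{\mathcal E_t}={}&\|Z\|_{\widetilde L^\infty_t(\dot B^s_{2,1})}+\|bZ\|_{\widetilde L^\infty_t(\dot B^{s+1}_{2,1})}+\|b^{1/2}Z\|_{\widetilde L^2_t(\dot B^{s+1}_{2,1})}\\&+\|bZ_1\|^\ell_{L^1_t(\dot B^{s+2}_{2,1})}+\|Z\|^h_{L^1_t(\dot B^{s+1}_{2,1})}+\|Z_2\|_{L^1_t(\dot B^{s+1}_{2,1})}\\&+\|b^{-1/2}Z_2\|_{\widetilde L^2_t(\dot B^s_{2,1})}+\|\partial_tZ\|_{L^1_t(\dot B^s_{2,1})}+\|b^{-1}W\|_{L^1_t(\dot B^s_{2,1})}.\end{aligned}$$

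**Theorem 1.** *Let $d\ge1$ and assume (2.2) and (SK). There is $c^*>0$, depending only on $d$, the $A^k$ and $B$, with the following property. Let $b$ be smooth, positive and monotone on $\mathbb R_+$, with $\limsup_{t\to\infty}b'(t)\le c^*$. Then there are $\beta,C_0>0$ such that, if*
$$\|Z_0\|_{\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1}}\le\beta,$$
*system (2.1) has a unique solution $Z\in\mathcal C(\mathbb R_+;\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1})$. It satisfies $Z\in\mathcal C_b(\mathbb R_+;\dot B^s_{2,1})$, $bZ\in\mathcal C_b(\mathbb R_+;\dot B^{s+1}_{2,1})$, and*
$$\|Z\|_{\mathcal E_t}\le C_0\|Z_0\|_{\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1}}\qquad\text{for all }t\ge0. \tag{2.5}$$

**Remark 1.** The hypothesis on $b$ covers the three cases of [6, Theorem 1], since the condition on $\limsup b'$ is automatic when $b'\le0$. The integrability properties on $\mathbb R_+$ listed there follow from (2.5) by letting $t\to\infty$.

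For the large-time behavior, set $\mathcal B(t)=1+\int_0^tb$.

**Theorem 2.** *In Theorem 1, assume also that $Z_0\in\dot B^{\sigma_1}_{2,\infty}$ with $-s\le\sigma_1<s$. Then*
$$\|Z(t)\|_{\dot B^\sigma_{2,1}}\lesssim\mathcal B(t)^{-\frac{\sigma-\sigma_1}2}\qquad\text{for }\sigma_1<\sigma\le s. \tag{2.6}$$
*If moreover $b(t)\simeq(1+t)^\alpha$ with $-1\le\alpha\le1$, then*
$$\|Z_2(t)\|_{\dot B^\sigma_{2,1}}\lesssim b(t)\,\mathcal B(t)^{-\frac{\sigma+1-\sigma_1}2}\qquad\text{for }\sigma_1<\sigma\le s-1. \tag{2.7}$$

**Theorem 3.** *In Theorem 1, assume also that $Z_0\in\dot B^{\sigma_1}_{2,\infty}$ with $-s\le\sigma_1<s$, and that $N_1^k=0$, $Q=0$ and $N_2^k(Z_1,0)=0$. Let $\mathcal N$ solve $\partial_t\mathcal N+b\,\Gamma^*L_2^{-1}\Gamma\mathcal N=0$ with $\mathcal N(0)=Z_{1,0}$. Then*
$$\|(Z_1-\mathcal N)(t)\|_{\dot B^\sigma_{2,1}}\lesssim\max\{1,b(t)\}\,\mathcal B(t)^{-\frac{\sigma+1-\sigma_1}2}\qquad\text{for }\sigma_1<\sigma\le s-1.$$

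**Remark 2.** If $b\simeq(1+t)^\alpha$, then $\mathcal B\simeq(1+t)^{1+\alpha}$ for $\alpha>-1$, and $\mathcal B\simeq\log(e+t)$ for $\alpha=-1$. These are the rates of [6, Theorems 2 and 3]. Estimate (2.6) and Theorem 3 need no power-law assumption.

### 2.3. Strategy of proof

The first equation of (2.1) gives $\partial_tZ_1$ in terms of $\nabla Z_2$, and the second gives $\Gamma Z_1$ in terms of $Z_2$ and its derivatives. So it is enough to dissipate $\partial_tZ_2$ and $\nabla Z_2$. The plain energy identity does this, when applied to $b\,\partial_tZ$ and to $Z$.

For a block $y$, that identity yields the dissipation $\|y_2\|^2/\|y\|$, whereas an $L^1$ bound in time calls for $\|y_2\|$. We use
$$\frac{\|y_2\|^2}{\|y\|}\ge2\mu\|y_2\|-\mu^2\|y\|.$$
The gain is linear in $\mu$ and the loss is quadratic. One small $\mu$ therefore closes the estimate at all frequencies, which is why no corrector is needed.

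Finally, $b'$ enters through a single term. This term has a good sign when $b'\le0$, and is small or integrable when $b'\ge0$.

## 3. Littlewood–Paley decomposition and functional spaces

Let $f_j=\dot\Delta_jf$, $j\in\mathbb Z$, be the homogeneous dyadic blocks [1, Chapter 2]. We write $\|\cdot\|$ for the $L^2$ norm and
$$|f|_\sigma=\|f\|_{\dot B^\sigma_{2,1}}=\sum_j2^{j\sigma}\|f_j\|,\qquad\|f\|_{\widetilde L^p(I;\dot B^\sigma_{2,r})}=\big\|\big(2^{j\sigma}\|f_j\|_{L^p(I;L^2)}\big)_j\big\|_{\ell^r}.$$
The constants $c,C,C_1,C_2,K$ depend only on $d$, the $A^k$ and $B$. Those hidden in $\lesssim$ may also depend on the nonlinearities and the regularity indices but, in Sections 3–5, not on $b$.

We use $\|\nabla f_j\|\simeq2^j\|f_j\|$, the embedding $\dot B^s_{2,1}\hookrightarrow L^\infty$, and the following standard estimates. See [1, Theorems 2.47, 2.52 and 2.61, and Lemma 2.100 with the remarks after it] and the appendix of [3].

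* **Product.** If $r=1$ and $-s<\sigma\le s$, or $r=\infty$ and $-s\le\sigma<s$, then $\|fh\|_{\dot B^\sigma_{2,r}}\lesssim|f|_s\|h\|_{\dot B^\sigma_{2,r}}$.
* **Composition.** If $a$ is smooth near $0$ and $|Z|_s$ is small, then $|a(Z)-a(0)|_s\lesssim|Z|_s$. Hence $|\nabla a(Z)|_s\lesssim|Z|_{s+1}$.
* **Commutator.** If $r=1$ and $-s<\sigma\le s+1$, or $r=\infty$ and $-s\le\sigma<s+1$, then
$$\big\|\big(2^{j\sigma}\|[\dot\Delta_j,f]\partial_kh\|\big)_j\big\|_{\ell^r}\lesssim|\nabla f|_s\|h\|_{\dot B^\sigma_{2,r}}.$$

They also hold in the spaces $\widetilde L^p$, with time exponents related as in Hölder's inequality [1, Section 2.6.3].

We also need the local theory of symmetrizable balance laws [9, Theorems 2.1 and 2.2]. Fix an integer $m>s+2$. Any $Z_0\in H^m$ that is small in $L^\infty$ generates a maximal solution
$$Z\in\mathcal C([0,T^*);H^m)\cap\mathcal C^1([0,T^*);H^{m-1})$$
of (2.1). If $Z$ stays in a fixed small ball and $\nabla_{t,x}Z$ is bounded on bounded subsets of $[0,T^*)$, then $T^*=\infty$. We call these solutions *smooth*.

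## 4. Analysis of the linearized system

Let $Z\in\mathcal C([0,T];\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1})$ solve (2.1), with
$$\sup_{[0,T]}|Z|_s\le\varepsilon_0. \tag{4.1}$$
By (2.3), $Z\in\mathcal C^1([0,T];\dot B^s_{2,1})$. We take $\varepsilon_0$ so small that $\frac12\mathrm{Id}\le S(Z)\le2\,\mathrm{Id}$, and set
$$u=b\,(\partial_tZ,\nabla Z),\qquad[y]_j=\langle S(Z)y_j,y_j\rangle_{L^2}^{1/2}\simeq\|y_j\|.$$

**Lemma 1.** *Let $y\in\mathcal C^1([0,T];\dot B^s_{2,1})\cap\mathcal C([0,T];\dot B^{s+1}_{2,1})$ solve*
$$\partial_ty+\sum_k\mathcal A^k(Z)\partial_ky+\frac{By}b=h. \tag{4.2}$$
*Then, for almost every $t$ and all $\mu\ge0$,*
$$\frac d{dt}[y]_j+\frac\mu b\|y_{2,j}\|\le\frac{C\mu^2}b\|y_j\|+C\|h_j\|+R_j(y),$$
*where*
$$R_j(y)\lesssim\frac1b\big(\|Z\|_{L^\infty}\|y_{2,j}\|+\|u\|_{L^\infty}\|y_j\|\big)+\sum_k\|[\dot\Delta_j,\mathcal A^k(Z)]\partial_ky\|.$$

*Proof.* Apply $\dot\Delta_j$ to (4.2) and take the scalar product with $S(Z)y_j$. Since $S$ and $S\mathcal A^k$ are symmetric,
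$$\begin{aligned}\frac12\frac d{dt}[y]_j^2+\frac1b\langle By_j,y_j\rangle={}&\frac1b\langle(\mathrm{Id}-S)By_j,y_j\rangle+\frac12\Big\langle\Big(\partial_tS+\sum_k\partial_k(S\mathcal A^k)\Big)y_j,y_j\Big\rangle\\&+\Big\langle h_j-\sum_k[\dot\Delta_j,\mathcal A^k]\partial_ky,\;Sy_j\Big\rangle.\end{aligned}$$
The right-hand side is at most $(C\|h_j\|+R_j(y))[y]_j$. On the left,
$$\langle By_j,y_j\rangle\ge\kappa\|y_{2,j}\|^2\ge\mu\|y_{2,j}\|\,[y]_j-\frac{\mu^2}{4\kappa}[y]_j^2.$$
Divide by $[y]_j$ where it is nonzero. The function $[y]_j$ is Lipschitz, so its derivative vanishes almost everywhere on its zero set, and there the claim is trivial. ∎

## 5. Proof of Theorem 1

In Sections 5.1 and 5.2, $Z$ is a smooth solution satisfying (4.1).

### 5.1. The nonlinear terms

With $\theta_j=\min\{1,2^jb\}$, define the energy and the dissipation of a block by
$$X_j=\|Z_j\|+\|u_j\|,\qquad H_j=\|\partial_tZ_j\|+2^j\|Z_{2,j}\|+\theta_j2^j\|Z_j\|,\qquad\widetilde H_j=H_j+|b'|2^j\|Z_j\|.$$
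Let $X$, $H$, $\widetilde H$ be their sums over $j$ with weight $2^{js}$. Since $2^jb=\theta_j\max\{1,2^jb\}$,
$$b^{-1}\|u_j\|^2\le CX_jH_j. \tag{5.1}$$

Below, $a$ denotes any smooth function near $0$, and products are taken between components. Put $v=(\partial_tZ,\nabla Z_2,b'\nabla Z)$, so that $\|v_j\|\le C\widetilde H_j$. A *remainder*, denoted by $\rho_j$, is any nonnegative quantity that is $\lesssim$ a finite sum of terms of the following types:

* (R1) $\|Z\|_{L^\infty}H_j$;
* (R2) $\|\dot\Delta_j(a(Z)\,Z\,v)\|$;
* (R3) $b^{-1}\|\dot\Delta_j(a(Z)\,u\,u)\|$ or $b^{-1}\|u\|_{L^\infty}\|u_j\|$;
* (R4) $\|[\dot\Delta_j,a(Z)]\partial_ku\|$ or $2^jb\,\|[\dot\Delta_j,a(Z)]\partial_kZ\|$.

Let $f_1=\sum_k\partial_kN_1^k(Z)$ and $f_2=\sum_k\partial_kN_2^k(Z)+Q(Z)/b$.

**Lemma 2.** *Every remainder satisfies $\sum_j2^{js}\rho_j\lesssim X\widetilde H$. The quantities $\|f_{1,j}\|$, $2^j\|\dot\Delta_jQ(Z)\|$ and $\theta_j\|f_{2,j}\|$ are remainders.*

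*Proof.* By the estimates of Section 3, types (R1) and (R2) contribute $\lesssim|Z|_s\widetilde H$, and types (R3) and (R4) contribute $\lesssim b^{-1}|u|_s^2$. The latter is at most $CXH$, by (5.1) and the Cauchy–Schwarz inequality.

By (2.2), $Q(Z)=q(Z)Z_2$, where $q(Z)=\int_0^1D_{Z_2}Q(Z_1,\tau Z_2)\,d\tau$ vanishes at $0$. The second component of (2.3) reads
$$(L_2-q(Z))Z_2=-b\,\partial_tZ_2-b\sum_k(\mathcal A^k(Z)\partial_kZ)_2,\qquad\text{whence}\quad Z_2=a(Z)u. \tag{5.2}$$
So the two terms of $\nabla Q(Z)=q(Z)\nabla Z_2+(Dq(Z)\nabla Z)Z_2$ are of types (R2) and (R3). The same argument applies to $N_1^k$.

For $f_2$, we have $\theta_j/b\le2^j$, which handles $Q/b$. Also,
$$\theta_j\|\dot\Delta_j\partial_kN_2^k(Z)\|\le\|DN_2^k(Z)\|_{L^\infty}\theta_j\|\partial_kZ_j\|+2^jb\,\|[\dot\Delta_j,DN^k_2(Z)]\partial_kZ\|,$$
and these terms are of types (R1) and (R4). ∎

### 5.2. The Lyapunov inequality

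Let $g=(b'-2c^*)_+/b$. This function is continuous and vanishes for $t$ larger than some $t^*$.

**Proposition 1.** *If $c^*$ is small enough, depending only on $d$, the $A^k$ and $B$, then on every interval $I=[t_0,t_1]\subset[0,T]$ and for every $j$,*
$$\sup_IX_j+\int_I\widetilde H_j\le Ce^{C\int_Ig}\Big(X_j(t_0)+\int_I\rho_j\Big). \tag{5.3}$$

*Proof.* **Step 1: The derivatives of $Z_2$ control the dissipation.** Set
$$D_j=\|\partial_tZ_{2,j}\|+2^j\|Z_{2,j}\|,\qquad e=\Gamma Z_1+\frac{L_2Z_2}b.$$
The two components of (2.1) are
$$\partial_tZ_1=\Gamma^*Z_2+f_1,\qquad e=f_2-\partial_tZ_2-\sum_kA^k_{2,2}\partial_kZ_2.$$
By Lemma 2,
$$\|\partial_tZ_{1,j}\|\le C2^j\|Z_{2,j}\|+\rho_j,\qquad\theta_j\|e_j\|\le C\theta_jD_j+\rho_j. \tag{5.4}$$
By (2.4) and $\theta_j/b\le2^j$, we have $\theta_j2^j\|Z_{1,j}\|\le C\theta_j\|e_j\|+C2^j\|Z_{2,j}\|$. Hence
$$H_j\le CD_j+\rho_j. \tag{5.5}$$

**Step 2: Three differential inequalities.** Let $0<\mu\le1$. Apply Lemma 1 to $y=Z$, with $h=\mathbf Q(Z)/b$ and with $\mu\theta_j$ in place of $\mu$, and multiply by $2^jb$. Both $2^jb\|h_j\|$ and $2^jbR_j(Z)$ are remainders, so
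$$\frac d{dt}\big(2^jb\,[Z]_j\big)+\mu\theta_j2^j\|Z_{2,j}\|\le b'2^j[Z]_j+C\mu^2H_j+\rho_j. \tag{5.6}$$

Next, multiply (2.3) by $b$ and differentiate in time. This shows that $w=b\,\partial_tZ$ solves (4.2) with
$$h=-b'\sum_kA^k\partial_kZ+\Big(b'\sum_kD\mathbf N^k(Z)\partial_kZ+D\mathbf Q(Z)\partial_tZ\Big)-\sum_k\big(D\mathcal A^k(Z)w\big)\partial_kZ.$$
The term in large parentheses is of type (R2), the last sum is of type (R3), and $R_j(w)$ is a remainder. Lemma 1 therefore gives, for some $K\ge1$,
$$\frac d{dt}[w]_j+\mu\|\partial_tZ_{2,j}\|\le(K-1)|b'|2^j[Z]_j+C\mu^2H_j+\rho_j. \tag{5.7}$$

The third inequality is
$$\frac d{dt}\|Z_{1,j}\|+c\,2^j\|Z_{2,j}\|\le C_1\theta_jD_j+\rho_j. \tag{5.8}$$
At times when $\theta_j=1$, it follows from the first bound in (5.4). At the other times $\theta_j=2^jb$, and we insert $Z_2=bL_2^{-1}(e-\Gamma Z_1)$ in the first equation:
$$\partial_tZ_1+b\,\Gamma^*L_2^{-1}\Gamma Z_1=b\,\Gamma^*L_2^{-1}e+f_1. \tag{5.9}$$
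Localizing, testing against $Z_{1,j}$ and using (2.4), we find
$$\frac d{dt}\|Z_{1,j}\|+c\,4^jb\|Z_{1,j}\|\le C\theta_j\|e_j\|+\rho_j.$$
The same expression for $Z_2$ gives $2^j\|Z_{2,j}\|\le C\theta_j\|e_j\|+C4^jb\|Z_{1,j}\|$. Together with (5.4), this proves (5.8).

**Step 3: The Lyapunov functional.** Define
$$\Phi_j=K2^jb\,[Z]_j+[w]_j+\frac\mu{2C_1}\|Z_{1,j}\|,$$
and add (5.6), (5.7) and (5.8) with the same coefficients. The term $\frac\mu2\theta_jD_j$ from (5.8) is at most half of the dissipation coming from (5.6) and (5.7). Moreover, $Kb'+(K-1)|b'|=2Kb'_+-|b'|$. Thus
$$\Phi_j'+c\mu D_j+|b'|2^j[Z]_j\le2Kb'_+2^j[Z]_j+C\mu^2H_j+\rho_j,$$
with $c$ and $C$ independent of $\mu$. By (5.5), we can fix $\mu$ so small that the term $C\mu^2H_j$ is absorbed. We obtain, for all $j$ and almost all $t$,
$$\boxed{\ \Phi_j'+c\,\widetilde H_j\le C\,b'_+2^j\|Z_j\|+\rho_j.\ } \tag{5.10}$$

**Step 4: Integration in time.** Let $E(t)=\sup_{[t_0,t]}X_j+\int_{t_0}^t\widetilde H_j$. We have $c\|u_j\|\le\Phi_j\le CX_j$ and $\|Z_j(t)\|\le\|Z_j(t_0)\|+\int_{t_0}^tH_j$. So (5.10) gives
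$$E(t)\le C_2\Big(X_j(t_0)+\int_{t_0}^t\rho_j+\int_{t_0}^tb'_+2^j\|Z_j\|\Big).$$
Let $\delta=\sqrt{c^*}<1$. When $2^jb>\delta$, we have $2^j\|Z_j\|\le H_j/\delta$. Since $b'_+\le2c^*+gb$, it follows that at all times
$$b'_+2^j\|Z_j\|\le2^jb'_+\mathbf 1_{\{2^jb\le\delta\}}X_j+2\delta H_j+CgX_j.$$
As $b$ is monotone, $\int2^jb'_+\mathbf 1_{\{2^jb\le\delta\}}\,dt\le\delta$. Hence
$$\int_{t_0}^tb'_+2^j\|Z_j\|\le3\delta E(t)+C\int_{t_0}^tgE.$$
Choose $c^*$ so that $6C_2\delta\le1$. Gronwall's lemma then gives (5.3). ∎

### 5.3. Conclusion of the proof

**Step 1: Global smooth solutions.** For a smooth solution, let $\mathcal X(I)=\sum_j2^{js}\sup_IX_j$. Since $Z$ and $u$ are continuous in $H^{m-1}$, the function $t\mapsto\mathcal X([0,t])$ is finite and continuous, and $\widetilde H$ is locally bounded.

Suppose that $\mathcal X(I)\le\varepsilon_0$. Multiply (5.3) by $2^{js}$ and sum over $j$. By Lemma 2, the remainders contribute $\lesssim\varepsilon_0\int_I\widetilde H$. They are absorbed if $\varepsilon_0$ is small, depending on $\int_0^\infty g$. Thus
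$$\mathcal X(I)+\int_I\widetilde H\le Ce^{C\int_Ig}X(t_0). \tag{5.11}$$
By (2.3), $X(0)\lesssim|Z_0|_s+b(0)|Z_0|_{s+1}$. If $\beta$ is small, (5.11) and continuity give $\mathcal X([0,t])\le\varepsilon_0/2$ for all $t<T^*$. Then $\|Z\|_{L^\infty}+b\|\nabla_{t,x}Z\|_{L^\infty}\lesssim\varepsilon_0$, so $T^*=\infty$ and (5.11) holds on every interval.

**Step 2: The norm $\mathcal E_t$.** The two $\widetilde L^\infty$ norms are bounded by $C\mathcal X([0,t])$. The five $L^1$ norms are bounded by $C2^{|k_0|}\int_0^tH$, because $\theta_j2^j=\min\{4^jb,2^j\}$ and $W/b=-L_2^{-1}\partial_tZ_2$. By (5.1) and the Cauchy–Schwarz inequality,
$$\|b^{-1/2}u\|^2_{\widetilde L^2(I;\dot B^s_{2,1})}\le C\,\mathcal X(I)\int_IH. \tag{5.12}$$
This bounds the $\widetilde L^2$ norm of $b^{1/2}Z$. It also bounds that of $b^{-1/2}Z_2=a(Z)\,b^{-1/2}u$, by the product and composition estimates. So (2.5) holds for smooth solutions.

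**Step 3: Stability and convergence.** Let $Z$ and $Z'$ be two solutions as in Section 4. Their difference $y$ solves (4.2) with
$$h=\frac{\mathbf Q(Z)-\mathbf Q(Z')}b-\sum_k\big(\mathcal A^k(Z)-\mathcal A^k(Z')\big)\partial_kZ'.$$
The estimates of Section 3 give
$$|h|_s+\sum_j2^{js}R_j(y)\lesssim\big(b^{-1}+|(Z,Z')|_{s+1}\big)|y|_s.$$
Lemma 1 with $\mu=0$ and Gronwall's lemma yield
$$\sup_{[0,T]}|Z-Z'|_s\le C_T|Z(0)-Z'(0)|_s, \tag{5.13}$$
where $C_T$ depends on the two solutions only through a bound for $\sup_{[0,T]}|(Z,Z')|_{s+1}$.

Given $Z_0$ as in the theorem, let $Z^{(i)}$ be the global smooth solution with data $\sum_{|j|\le i}\dot\Delta_jZ_0$. By (2.5) and (5.13), $Z^{(i)}$ converges to some $Z$ in $\mathcal C([0,T];\dot B^s_{2,1})$ for every $T$. So do $\mathbf Q(Z^{(i)})$ and $\mathbf N^k(Z^{(i)})$, to $\mathbf Q(Z)$ and $\mathbf N^k(Z)$.

Hence $Z$ solves (2.1), and each block of $Z^{(i)}$ and of $\partial_tZ^{(i)}$ converges in $\mathcal C([0,T];L^2)$. Fatou's lemma gives (2.5). The $\widetilde L^\infty$ bounds make the dyadic series converge uniformly in time, which gives the stated continuity.

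**Step 4: Uniqueness.** Let $Z'$ be another solution in $\mathcal C(\mathbb R_+;\dot B^s_{2,1}\cap\dot B^{s+1}_{2,1})$ that agrees with $Z$ up to a time $t_0\ge0$. Since $|Z|_s\le\varepsilon_0/2$, both satisfy (4.1) slightly beyond $t_0$, and there they agree by (5.13). Hence $Z'=Z$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorems 2 and 3

By Fatou's lemma, it suffices to treat the smooth solutions $Z^{(i)}$, with constants independent of $i$. From now on, $\lesssim$ may depend on $b$ and on the norms of the data. We may decrease $c^*$, still in terms of $d$, the $A^k$ and $B$ only. Set
$$\gamma=s-\sigma_1\in(0,d],\qquad\nu=\frac{\sigma+1-\sigma_1}2.$$

### 6.1. Propagation of the lower regularity

**Lemma 3.** *For every remainder $\rho_j$, we have $\ \sup_{t\ge0}X_j+\int_0^\infty(\widetilde H_j+\rho_j)\lesssim2^{-j\sigma_1}$.*

*Proof.* For a compact interval $I=[t_0,t_1]$, put
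$$M_I=\sup_j2^{j\sigma_1}\Big(\sup_IX_j+\int_I\widetilde H_j\Big),\qquad\zeta_I=\int_I\widetilde H.$$
We first check that $M_I$ is finite. The quadratic terms $f=(f_1,f_2)$ are locally bounded in time with values in $L^1\cap H^{m-1}\subset\dot B^{\sigma_1}_{2,\infty}$, and (2.1) gives $\frac d{dt}\|Z_j\|\le\|f_j\|$. So $Z$ is locally bounded in $\dot B^{\sigma_1}_{2,\infty}\cap H^m$, and then $u$ is locally bounded in $\dot B^{\sigma_1}_{2,\infty}$.

Suppose that $\zeta_I\le1$. By (5.1) and (5.12),
$$\|Z\|_{\widetilde L^\infty(I;\dot B^{\sigma_1}_{2,\infty})}+\|b^{-1/2}u\|_{\widetilde L^2(I;\dot B^{\sigma_1}_{2,\infty})}\lesssim M_I,$$
$$\|v\|_{L^1(I;\dot B^s_{2,1})}+\|b^{-1/2}u\|_{\widetilde L^2(I;\dot B^s_{2,1})}\lesssim\zeta_I^{1/2}.$$
We use the product estimate with index $\sigma_1$, and the commutator estimate with indices $\sigma_1$ and $\sigma_1+1$. They bound $2^{j\sigma_1}\int_I\rho_j$ by a multiple of $\zeta_I^{1/2}M_I$ for types (R2)–(R4). Type (R1) gives $\varepsilon_0M_I$ times a constant independent of $\sigma_1$, and is absorbed in (5.3) as in Section 5.3.

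Hence $M_I\lesssim\sup_j2^{j\sigma_1}X_j(t_0)$ whenever $\zeta_I$ is small enough. By (5.11), $\mathbb R_+$ splits into a bounded number of intervals on which $\zeta_I$ is that small. Finally, (2.3) and the product estimate give
$$\sup_j2^{j\sigma_1}X_j(0)\lesssim\|Z_0\|_{\dot B^{\sigma_1}_{2,\infty}}+|Z_0|_{s+1}.\qquad∎$$

### 6.2. Decay rates

We claim that
$$X(t)+\int_t^\infty\widetilde H\lesssim\mathcal B(t)^{-\gamma/2}. \tag{6.1}$$
If $\mathcal B$ is bounded, this is (5.11), so assume $\mathcal B\to\infty$. For $t\ge t^*$ we have $(b^2)'\le4c^*\mathcal B'$. Hence $b^2\le5c^*\mathcal B$ for large $t$.

By the definitions, $X_j\le C\big(b+(4^jb)^{-1}\big)H_j$. Use this when $4^jc^*\mathcal B\ge1$, and Lemma 3 otherwise. For large $t$, with a constant $C'$ independent of $t$, we get
$$X\le C'\mathcal B^{-\gamma/2}+Cc^*\frac{\mathcal B}bH.$$
Define $\tau_p$ by $\mathcal B(\tau_p)=2^p$, so that $\int_{\tau_p}^{\tau_{p+1}}b/\mathcal B=\log2$. Beyond $t^*$, estimate (5.11) holds with $g=0$. Thus, for large $p$,
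$$X(\tau_{p+1})\le C\int_{\tau_p}^{\tau_{p+1}}X\frac b{\mathcal B}\le CC'2^{-p\gamma/2}+Cc^*X(\tau_p).$$
If $Cc^*\le2^{-d}$, induction gives $X(\tau_p)\lesssim2^{-p\gamma/2}$, and (6.1) follows from (5.11). Interpolating between (6.1) and Lemma 3 proves (2.6).

For (2.7), the second component of (2.3) and the product estimate give
$$\frac d{dt}|Z_2|_\sigma+\frac\kappa b|Z_2|_\sigma\lesssim|Z|_{\sigma+1}+\frac1b|Z|_s|Z_2|_\sigma.$$
Since $|Z|_s\to0$, for large $t$ we obtain
$$\frac d{dt}|Z_2|_\sigma+\frac\kappa{2b}|Z_2|_\sigma\lesssim\mathcal B^{-\nu}.$$
Let $\phi=(1+t)^\alpha\mathcal B^{-\nu}\simeq b\mathcal B^{-\nu}$. For large $t$ and small $c^*$, using $\nu\le s$,
$$\frac{b|\phi'|}\phi\le\frac b{1+t}+\frac{\nu b^2}{\mathcal B}\le(3+5s)c^*\le\frac\kappa4.$$
A large multiple of $\phi$ is therefore a supersolution, which proves (2.7) and Theorem 2. ∎

### 6.3. The diffusion profile

Under the assumptions of Theorem 3, $f_1=0$, and the argument for $Q$ in Lemma 2 applies to $N_2^k$. Hence $\|e_j\|\le CH_j+\rho_j$. Lemmas 2 and 3 and estimate (6.1) then give
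$$\int_0^\infty\|e_j\|\lesssim2^{-j\sigma_1},\qquad\int_t^\infty|e|_s\lesssim\mathcal B(t)^{-\gamma/2}. \tag{6.2}$$
By (5.9), (2.4) and the monotonicity of $b$,
$$\|(Z_1-\mathcal N)_j(t)\|\lesssim\max\{1,b(t)\}\,2^j\int_0^t\exp\big(-c4^j(\mathcal B(t)-\mathcal B(\tau))\big)\|e_j(\tau)\|\,d\tau.$$
Define $t'$ by $\mathcal B(t')=\max\{1,\mathcal B(t)/2\}$. Use the second bound in (6.2) where $\tau\ge t'$ and $4^j\mathcal B(t)\ge1$, and the first bound elsewhere. Since $\sigma+1\le s$, we get
$$\frac{|(Z_1-\mathcal N)(t)|_\sigma}{\max\{1,b(t)\}}\lesssim\sum_j4^{j\nu}\exp\big(-\tfrac c24^j\mathcal B(t)\big)+\mathcal B(t)^{\frac{s-\sigma-1}2}\int_{t'}^\infty|e|_s\lesssim\mathcal B(t)^{-\nu}.$$
This proves Theorem 3. ∎
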